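\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Remarks}[Theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
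\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Wind}{Wind}
\DeclareMathOperator{\Jump}{Jump}
\DeclareMathOperator{\si}{si}
\newcommand{\rTr}{\operatorname{Tr}_{\mathrm{reg}}}

\title{A Winding Number Formula for Chiral Unitaries and\\ Split-Step Quantum Walks without a Spectral Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extending work of Matsuzawa, Bourne proved a double-sided winding number formula for anisotropic operators on the Hilbert $C^*$-module $\ell^2(\Z,B)$ whose limits at $\pm\infty$ are unitary. We prove such a formula with no spectral gap, mobility gap or pseudogap. The limits need only have non-zero Fuglede--Kadison determinant, and their winding numbers are one-sided derivatives of the logarithm of this determinant. The formula is exact and includes the contribution of threshold resonances. It computes each of the two symmetry indices of a chiral unitary, also for a non-local chiral symmetry. We assume that the hopping terms decay exponentially and that the limits are approached exponentially fast. Neither rate can be replaced by a subexponential one, and the determinant condition is necessary.
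\end{abstract}

\section{Introduction}

A chiral unitary is a product $u=\gamma_0\gamma_1$ of two self-adjoint unitaries, the main examples being split-step quantum walks. Its symmetry indices, introduced by Cedzich et al.~\cite{Cedzich18}, count the eigenvectors of $u$ at $+1$ and at $-1$ with signs given by $\gamma_0$. When $u$ interpolates between two bulk systems, one would like to read off these indices from the bulk.

For gapped walks on $\ell^2(\Z,\C^n)$ this is well understood, see~\cite{Cedzich18,CGWW,Matsuzawa,MTW}. Bourne~\cite{B23} replaced $\C^n$ by a unital $C^*$-algebra $B$ with a trace, which allows for disorder and for further space dimensions. He showed that if $F\in C(\Z\cup\{\pm\infty\},B)\rtimes\Z$ has unitary and sufficiently regular limits $F_L,F_R\in B\rtimes_\alpha\Z$, then the numerical index of $F$ is the difference of the noncommutative winding numbers of these limits~\cite[Theorem~5.5]{B23}. He left open which conditions on a chiral unitary provide the regularity. The later extension to general interfaces~\cite{B25} also requires gapped bulk systems.

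Less is known when the gap closes. Matsuzawa et al.~\cite{Witten} computed the Witten index of the scalar split-step walk in the gapless case and found half-integer values. Graf and Shapiro~\cite{GS} treated disordered chiral chains with a mobility gap. The closest result to ours is the flat band theorem of Schulz-Baldes and Stoiber~\cite{SBS}. It equates the signed density of zero modes of a chiral Hamiltonian on a half-space with a bulk winding number, provided that there is a gap, a mobility gap or a pseudogap. The last condition means that the density of states gives mass $O(\eps^\gamma)$ to $[-\eps,\eps]$ for some $\gamma>3/2$. (Their theorem also covers irrational boundary directions, which lie outside the setting of~\cite{B23} and of this paper.)

Our aim is to prove the winding number formula without any of these hypotheses. We ask only that the Fuglede--Kadison determinants $\Delta(F_L)$ and $\Delta(F_R)$ are non-zero, that is, that $\log|E|$ is integrable for the density of states. For a bulk operator $a=\sum_nS^n\wh a(n)$ we let $\Wind^-(a)$ and $\Wind^+(a)$ be the left and right derivatives at $0$ of the convex function
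\[
 s\longmapsto\log\Delta\Big(\sum_n\e^{sn}S^n\wh a(n)\Big).
\]
Both are the usual winding number if $a$ is invertible. The simplest case of our main theorem is
\begin{equation}\label{eq:intro}
\begin{aligned}
 \Index(F)+r_F&=\Wind^+(F_L)-\Wind^-(F_R),\\
 \Index(F)-r_{F^*}&=\Wind^-(F_L)-\Wind^+(F_R).
\end{aligned}
\end{equation}
Here $\Index(F)$ is the difference of the von Neumann dimensions of $\Ker(F)$ and $\Ker(F^*)$, which we show to be finite. The number $r_F\geq0$ measures the solutions of $F\psi=0$ that grow subexponentially but are not square-summable. If the left and right derivatives agree at both ends, then $r_F=r_{F^*}=0$ and the formula of the gapped case holds unchanged.

Several of the ideas involved have a history. Slopes of logarithmic determinants appear as gradients of Ronkin functions~\cite{PR}, as Avila's acceleration~\cite{Avila} and in the study of $L^2$-Alexander torsion~\cite{Liu}. The terms $r_F$ correspond to the extended solutions of Atiyah, Patodi and Singer~\cite{APS}, and exponential weights are a standard tool for operators with periodic ends~\cite{Taubes}. If $B$ is finite dimensional, a small weight makes $F$ Fredholm and \eqref{eq:intro} can be obtained by such methods. For general $B$ there may be no small weight with this property, as the honeycomb lattice already shows. We use instead the Szeg\H{o} factorisation in Arveson's subdiagonal algebras~\cite{Arveson,BX,BL}.

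\subsection{Outline and main results}

Section~\ref{sec:prelim} collects known facts. In Section~\ref{sec:wind} we define the winding numbers and prove the two analytic results on which the paper rests. The first bounds the number of approximate zero modes near a boundary in terms of the bulk determinant. The second compares $\Wind^-(a)$ with the degree of the isometric factor of $a$.

Section~\ref{sec:index} contains the main result, Theorem~\ref{thm:main}. It proves \eqref{eq:intro} for operators between the ranges of two anisotropic projections, and shows that exponentially decaying vectors are dense in the kernel.

In Section~\ref{sec:chiral} we deduce a formula for each symmetry index of a chiral unitary (Theorem~\ref{thm:chiral}). It contains a local term that cannot be omitted. In the gapped case we write the winding numbers directly in terms of $\gamma_0$ and $\gamma_1$, which settles the regularity issue raised in~\cite{B23}. We also give a criterion for flat bands of interface states that is valid for arbitrary stationary disorder. Section~\ref{sec:sharp} shows that the three hypotheses of the main theorem are optimal.

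\section{Resum\'e on determinants and semifinite index theory}\label{sec:prelim}

\subsection{Crossed products}

We fix a unital $C^*$-algebra $B$, a faithful tracial state $\tau$ and an automorphism $\alpha$ with $\tau\circ\alpha=\tau$. Let $M$ be the weak closure of $B$ in the GNS representation. The finite von Neumann algebra $\calM=M\rtimes_\alpha\Z$ is generated by $M$ and a unitary $S$ with $Sb=\alpha(b)S$. Each $a\in\calM$ has a Fourier series $\sum_nS^n\wh a(n)$. We put $\Phi(a)=\wh a(0)$ and $\tau(a)=\tau(\Phi(a))$, and write $\|\cdot\|_p$ for the $L^p$-norms of $\tau$.

All operators act on
\[
 \calH=L^2(\calM)=\bigoplus_{x\in\Z}S^xL^2(M)\cong\ell^2(\Z,B)\otimes_BL^2(M).
\]
The algebra $\calN=\calB(\ell^2(\Z))\,\bar\otimes\,M$ contains $\calM$ and $\End_B(\ell^2(\Z,B))$. Let $e_x\in\calN$ be the projection onto the $x$-th summand and
\[
 X=\sum_xxe_x,\qquad P_x=\sum_{y\geq x}e_y,\qquad P=P_0,\qquad\chi_N=P_{-N}-P_{N+1}.
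\]
We write $q^\perp=\one-q$ for a projection $q$. The semifinite trace on $\calN$ with $\Tr(e_xa)=\tau(a)$ for $a\in\calM$ gives a Hilbert--Schmidt norm $\|\cdot\|_\HS$ and a dimension function $\dim$. The words trace class, Hilbert--Schmidt and compact always refer to this trace. Right multiplication by $S$ induces a trace-preserving automorphism $\rho$ of $\calN$ that fixes $\calM$ pointwise and sends $e_x$ to $e_{x+1}$.

A \emph{column} $a=(a^1;\dots;a^m)$ is an $m\times1$ matrix, viewed as an operator $\calH\to\calH^m$. Its entries lie in $\calM$ unless we say otherwise. Traces of matrices are not normalised. If $v$ is a column with $\sum_n|n|\,\|\wh v(n)\|_2^2<\infty$, then $[P,v]$ is Hilbert--Schmidt and we put
\begin{equation}\label{eq:deg}
 \deg(v)=\sum_nn\|\wh v(n)\|_2^2=\|PvP^\perp\|_\HS^2-\|P^\perp vP\|_\HS^2 .
\end{equation}
Replacing $(S,\alpha,X)$ by $(S^*,\alpha^{-1},-X)$ and applying $\rho$ turns a statement about $P\calH$ into one about $P^\perp\calH$. We call this \emph{reflection}.

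For $\kappa>0$, let $\calM_\kappa$ be the Banach $*$-algebra of all $a$ with $\|a\|_\kappa=\sum_n\e^{\kappa|n|}\|\wh a(n)\|<\infty$. For such $a$ and $|\operatorname{Re}z|\leq\kappa$ we set
\[
 \sigma_z(a)=\e^{zX}a\e^{-zX}=\sum_n\e^{zn}S^n\wh a(n),\qquad\delta(a)=\sum_nnS^n\wh a(n).
\]
The maps $\sigma_z$ are multiplicative and preserve $\tau$. For real $s$ we have $\sigma_s(a)^*=\sigma_{-s}(a^*)$, and $\sigma_{\mathrm is}$ is a group of automorphisms of $\calM$ with generator $\mathrm i\delta$.

\subsection{Determinants and factorisation}

The Fuglede--Kadison determinant of a column is $\Delta(a)=\exp\big(\frac12\tau(\log a^*a)\big)$. It is upper semicontinuous in norm. It extends multiplicatively to $\bigcup_{p>0}L^p(\calM)$ and satisfies $\Delta(a)\leq\|a\|_1$, see~\cite{Brown,HS}. If $\Delta(a)>0$, then
\[
 \omega_a(\eps)=\tfrac12\tau\big(\log(a^*a+\eps^2)\big)-\log\Delta(a)
\]
is finite and decreases to $0$ as $\eps\downarrow0$.

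The set $H^\infty=\{a\in\calM:\wh a(n)=0\text{ for }n<0\}$ is a finite subdiagonal algebra. On it $\Phi$ is multiplicative, and Jensen's inequality $\Delta(\Phi(a))\leq\Delta(a)$ holds~\cite[Corollary~2.3]{BX}. The next result is due to Arveson~\cite{Arveson} in the invertible case and to Blecher and Labuschagne~\cite{BL} in general. It follows by applying~\cite[Theorems~4.4 and~4.8]{BX} to $|a|$.

\begin{Theorem}\label{thm:szego}
Let $a$ be a column with $\Delta(a)>0$. Then $a=vh$, where $v$ is a column with $v^*v=\one$, $h\in H^\infty$, $hP\calH$ is dense in $P\calH$ and $\Delta(\Phi(h))=\Delta(a)$. If $a^*a$ is invertible, then $h^{-1}\in H^\infty$.
\end{Theorem}

We call $v$ the isometric factor and $h$ the outer factor of $a$. The range projections of $a$ and $aP$ are $vv^*$ and $vPv^*$, respectively.

\subsection{The Breuer index}

Let $q_0$ and $q_1$ be projections in matrix algebras over $\calN$ and let $T=q_1Tq_0$. We define
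\[
 \Index(T)=\dim\big(\Ker(T)\cap\Ran(q_0)\big)-\dim\big(\Ker(T^*)\cap\Ran(q_1)\big)
\]
whenever both terms are finite. If $T\colon\Ran(q_0)\to\Ran(q_1)$ is invertible modulo compact operators, it is called Breuer--Fredholm. On such operators the index is defined, additive under composition and invariant under compact perturbations~\cite[Section~3]{CPRS}. We use two consequences of the polar decomposition. If $T$ is injective on $\Ran(q_0)$, then $\Tr(q_0)\leq\Tr(q_1)$. Moreover,
\begin{equation}\label{eq:calderon}
 \Index(T)=\Tr(q_0-T^*T)-\Tr(q_1-TT^*)
\end{equation}
if both operators on the right are trace class.

\section{Winding numbers without a spectral gap}\label{sec:wind}

\subsection{Basic definitions}

For a column $a$ over $\calM_\kappa$ and $|s|<\kappa$, let $L_a(s)=\log\Delta(\sigma_s(a))$. The following is a version of the subharmonicity of the determinant~\cite{Brown}.

\begin{Lemma}\label{lem:convex}
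The function $L_a$ is either identically $-\infty$ or finite and convex. If $a^*a$ is invertible, then $L_a'(0)=\tau\big((a^*a)^{-1}a^*\delta(a)\big)$.
\end{Lemma}
\begin{proof}
Put $b=\sigma_z(a)$. On the open set where $b^*b$ is invertible,
\[
 \partial_z\tau(\log b^*b)=\tau\big((b^*b)^{-1}b^*b'\big),\qquad
 \partial_{\bar z}\partial_z\tau(\log b^*b)=\tau\big((b^*b)^{-1}b'^*(\one-b(b^*b)^{-1}b^*)b'\big)\geq0 .
\]
Since $\tau(\log b^*b)=2L_a(\operatorname{Re}z)$, we obtain the formula for the derivative and the convexity of $L_{(a;\eps)}$ for every $\eps>0$. These functions decrease to $L_a$ as $\eps\downarrow0$. A convex function on an open interval with values in $[-\infty,\infty)$ is finite or identically $-\infty$.
\end{proof}

Chiral unitaries lead to operators between the ranges of two projections. We write $\mu_t$ for the generalised singular values~\cite{FK}.

\begin{Definition}
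Let $p_0,p_1\in\calM_\kappa$ be projections and $a=p_1ap_0\in\calM_\kappa$. We put
\[
 \Lambda_a(s)=\int_0^{\tau(p_0)}\log\mu_t(\sigma_s(a))\,\mathrm dt
\]
and say that $a$ is of \emph{determinant class} if $\tau(p_0)=\tau(p_1)$ and $\Lambda_a(0)>-\infty$.
\end{Definition}

If $p_0=p_1=\one$, then $\Lambda_a=L_a$ and the condition is $\Delta(a)>0$.

\begin{Lemma}\label{lem:compare}
If $a$ is of determinant class, then $\Lambda_a(s)=L_{(a;p_0^\perp)}(s)+O(s^2)$ as $s\to0$.
\end{Lemma}
\begin{proof}
Let $b=\sigma_s(a)$ and $p=\sigma_s(p_0)$, and let $q$ be the range projection of the idempotent $p$. Then $c=p-q$ satisfies $c=qcq^\perp$. Hence $\tau(q)=\tau(p_0)$ and $\|c\|=\|p-p^*\|=O(s)$. The element $J=\one-c=\e^{-c}$ has determinant $1$, and $pJ=q$, $bJ=bq$, $(\one-p)J=q^\perp-c$. Therefore
\[
 |(b;\one-p)J|^2=qb^*bq\oplus(q^\perp+c^*c),\qquad
 L_{(a;p_0^\perp)}(s)=\int_0^{\tau(p_0)}\log\mu_t(bq)\,\mathrm dt+O(s^2).
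\]
Finally, $b=bqp$ gives $bb^*=bq(q+cc^*)qb^*$, so that $\mu_t(bq)\leq\mu_t(b)\leq(1+\|c\|^2)^{1/2}\mu_t(bq)$.
\end{proof}

By these two lemmas, $\Lambda_a$ has finite one-sided derivatives at $0$.

\begin{Definition}
For $a$ of determinant class, we define $\Wind^\pm(a)=\Lambda_a'(0\pm)$ and
\[
 \Wind(a)=\tfrac12\big(\Wind^+(a)+\Wind^-(a)\big),\qquad\Jump(a)=\Wind^+(a)-\Wind^-(a)\geq0 .
\]
\end{Definition}

Our normalisation is $\Wind(S)=1$. Since $\Lambda_{a^*}(s)=\Lambda_a(-s)$, the adjoint is also of determinant class and
\begin{equation}\label{eq:adjoint}
 \Wind^\pm(a^*)=-\Wind^\mp(a).
\end{equation}

\begin{Lemma}\label{lem:usual}
Suppose that $a$ is invertible as a map $\Ran(p_0)\to\Ran(p_1)$, or that $p_0=p_1=\one$ and $a$ is injective with $a^{-1}\in L^1(\calM)$. Then $a$ is of determinant class and $\Wind^\pm(a)=\tau(a^{-1}\delta(a))$.
\end{Lemma}
\begin{proof}
The first claim is clear. In the invertible case, apply Lemma~\ref{lem:convex} to $(a;p_0^\perp)$ and use $q\delta(q)q=0$ for a projection $q$.

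In the second case, let $Y=a^{-1}\delta(a)\in L^1(\calM)$. The number $\tau(Y)=\lim_{\eps\downarrow0}L_{(a;\eps)}'(0)$ is real. For any $Y_0\in\calM$,
\begin{align*}
 \e^{L_a(s)-L_a(0)}&\leq\|a^{-1}\sigma_s(a)\|_1\leq\|\one+sY_0\|_2+|s|\,\|Y-Y_0\|_1+O(s^2)\\
 &\leq1+s\tau(Y)+2|s|\,\|Y-Y_0\|_1+O(s^2).
\end{align*}
Letting $s\to0\pm$ and then $Y_0\to Y$ gives $\Wind^+(a)\leq\tau(Y)\leq\Wind^-(a)$.
\end{proof}

\begin{Example}
Let $B=\C$ and let $a$ be a non-zero polynomial in $S$. By Jensen's formula, $\Wind^-(a)$ and $\Wind^+(a)$ count the zeros of $a$ in the open and in the closed unit disc. More generally, let $a$ be a matrix of Laurent polynomials on the $d$-torus. Then $L_a$ is, up to normalisation, the restriction of the Ronkin function of $\det a$ to a coordinate axis. In this case $a$ is of determinant class unless $\det a$ vanishes identically.
\end{Example}

\subsection{Approximate zero modes on a half-line}

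Let $f(t)=t/(1+t)$. For positive operators $T$ and $R$ in a corner of $\calN$ we set
\[
 N(T,R)=\sup_{\eta>0}\Tr f\big((T+\eta)^{-1/2}R(T+\eta)^{-1/2}\big).
\]
This is a Birman--Schwinger count of the directions in which $T$ is smaller than $R$. It is increasing in $R$, and for $V\geq0$,
\begin{equation}\label{eq:N}
 N(T,V^2)=\sup_{\eta>0}\Tr f\big(V(T+\eta)^{-1}V\big)=\sup_{\eta>0}\Tr\big(V(T+V^2+\eta)^{-1}V\big).
\end{equation}
The next estimate takes the place of the Fredholm property.

\begin{Proposition}\label{prop:count}
Let $a$ be a column with $\Delta(a)>0$. For all $\eps,t>0$,
\[
 N\big(Pa^*aP,\eps^2\e^{-2tX}P\big)\leq\frac{2\,\omega_a(\eps)}{1-\e^{-2t}} .
\]
\end{Proposition}
\begin{proof}
Put $T=Pa^*aP$, $V=\eps\e^{-tX}P$ and $\theta=\e^{-2t}$, and fix $\eta>0$. Let $h$ and $\wt h$ be outer factors with $h^*h=a^*a+\eta$ and $\wt h^*\wt h=a^*a+\eta+\eps^2$, and put $g=h^{-1}\in H^\infty$. On $P\calH$ we have $(T+\eta)^{-1}=gPg^*$. Consider the positive trace class operators
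\[
 Z_j=VgP_jg^*V,\qquad j=0,1 .
\]
By \eqref{eq:N} we must bound $\Tr f(Z_0)$. The key observation is that $Z_1=\theta\rho(Z_0)$, because $gP_1=P_1gP_1$.

With $x=Vge_0$ and $y=VgP_1$ we have $Z_1=yy^*$ and $Z_0=yy^*+xx^*$. For $r\geq0$,
\[
 \Tr\log(\one+yy^*+rxx^*)-\Tr\log(\one+yy^*)=\Tr\log\big(\one+rx^*(\one+yy^*)^{-1}x\big),
\]
as both sides vanish at $r=0$ and have derivative $\Tr\big(x^*(\one+yy^*+rxx^*)^{-1}x\big)$. Thus
\begin{equation}\label{eq:schur}
 \Tr\log(\one+Z_0)-\Tr\log(\one+\theta Z_0)=\tau(\log\Sigma),
\end{equation}
where $\Sigma=e_0+x^*(\one+yy^*)^{-1}x\in e_0\calN e_0=M$. Completing the square shows that, for $\xi\in e_0\calH$,
\begin{equation}\label{eq:variational}
 \langle\xi,\Sigma\xi\rangle=\min_{\zeta\in P_1\calH}\big(\|\xi+\zeta\|^2+\|Vg(\xi+\zeta)\|^2\big).
\end{equation}
As $\|V\|\leq\eps$, the expression in brackets is at most $\|\wt hg(\xi+\zeta)\|^2$. The element $\wt hg$ is invertible in $H^\infty$, so it maps $P_1\calH$ onto itself and the minimum of this upper bound is $\|\Phi(\wt hg)\xi\|^2$. Hence
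\[
 \tau(\log\Sigma)\leq2\log\Delta(\Phi(\wt hg))=\tau\big(\log(a^*a+\eta+\eps^2)\big)-\tau\big(\log(a^*a+\eta)\big)\leq2\omega_a(\eps).
\]
The result follows from \eqref{eq:schur} and the inequality $\log(1+r)-\log(1+\theta r)\geq(1-\theta)f(r)$.
\end{proof}

\subsection{The degree of the isometric factor}

\begin{Lemma}\label{lem:deg}
Let $a=vh$ be a column over $\calM_\kappa$ with $a^*a$ invertible. Then $\deg(v)=L_a'(0)$.
\end{Lemma}
\begin{proof}
We have $h=(h^{-1})^*a^*a$ and $e_n(h^{-1})^*=e_n(h^{-1})^*P_n$. Hence $\|\wh h(n)\|\leq\|h^{-1}\|\,\|P_na^*ae_0\|$ decays exponentially. It follows that $h$, $h^{-1}$ and $v=ah^{-1}$ are norm-differentiable for the group $\sigma_{\mathrm is}$, and
\[
 \deg(v)=\tau(v^*\delta(v))=\tau\big((a^*a)^{-1}a^*\delta(a)\big)-\tau\big(\delta(h)h^{-1}\big).
\]
The last term vanishes because $\delta(h),h^{-1}\in H^\infty$ and $\Phi(\delta(h))=0$. Now use Lemma~\ref{lem:convex}.
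\end{proof}

\begin{Proposition}\label{prop:deg}
Let $a=vh$ be a column over $\calM_\kappa$ with $\Delta(a)>0$. Then $\sum_n|n|\,\|\wh v(n)\|_2^2<\infty$ and $\deg(v)\leq L_a'(0-)$.
\end{Proposition}
\begin{proof}
We approximate $a$ by columns to which Lemma~\ref{lem:deg} applies. For $s<0$, convexity gives
\[
 \limsup_{\eps\downarrow0}L_{(a;\eps)}'(s)\leq\frac{L_a(0)-L_a(s)}{|s|}\leq L_a'(0-).
\]
As $L_a$ is continuous, we can choose $s_k\uparrow0$ in $(-\kappa/2,0)$ and $\eps_k\downarrow0$ so that the columns $b_k=(\sigma_{s_k}(a);\eps_k)=v_kh_k$ satisfy
\begin{equation}\label{eq:approx}
 \Delta(b_k)\to\Delta(a),\qquad\limsup_k\deg(v_k)\leq L_a'(0-).
\end{equation}
They converge in norm to $b_\infty=(a;0)=v_\infty h_\infty$, where $v_\infty=(v;0)$ and $h_\infty=h$. In particular, $\omega_{b_k}(\eps)\to\omega_a(\eps)$ for every $\eps>0$.

\emph{Step 1: $\|\wh v_k(n)\|_2\to\|\wh v(n)\|_2$ for every $n$.} Fix $\eps>0$ and let $g$ be the inverse of the outer factor of $(a;\eps)$. For $k\leq\infty$, write $\Phi(h_kg)=w_k|\Phi(h_kg)|$ with $w_k\in M$ unitary. Then
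\[
 \|b_kg-v_kw_k\|_2^2=\|h_kg-w_k\|_2^2=\|b_kg\|_2^2+1-2\|\Phi(h_kg)\|_1\leq\|b_kg\|_2^2+1-2\Delta(b_k)\Delta(g).
\]
For $k=\infty$ the right-hand side is at most $2-2\e^{-\omega_a(\eps)}\leq2\omega_a(\eps)$. By \eqref{eq:approx}, the same bound holds in the limit $k\to\infty$. So $\limsup_k\|v_kw_k-v_\infty w_\infty\|_2^2\leq8\omega_a(\eps)$. Right multiplication by a unitary in $M$ does not change the $2$-norms of the Fourier coefficients, and $\eps$ is arbitrary. The claim follows.

\emph{Step 2: the negative frequencies are uniformly summable.} Let $t=\kappa/2$, $C=\sup_{k\leq\infty}\|\sigma_{-t}(b_k)\|$ and $r\geq1$. Put $T=Pb_k^*b_kP$ and $R=Pb_k^*P_{-r}^\perp b_kP$. Writing $b_k=\e^{tX}\sigma_{-t}(b_k)\e^{-tX}$, we find $R\leq C^2\e^{-2tr}\e^{-2tX}P$. The operators $b_kP(T+\eta)^{-1}Pb_k^*$ increase to $v_kPv_k^*$ as $\eta\downarrow0$. Therefore
\[
 \sum_{n<-r}(|n|-r)\|\wh v_k(n)\|_2^2=\|P_{-r}^\perp v_kP\|_\HS^2=\sup_{\eta>0}\Tr\big((T+\eta)^{-1/2}R(T+\eta)^{-1/2}\big)\leq2N(T,R),
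\]
where the last step uses $R\leq T$ and $x\leq2f(x)$ on $[0,1]$. Proposition~\ref{prop:count} now gives
\[
 \sum_{n\leq-2r}|n|\,\|\wh v_k(n)\|_2^2\leq\frac{8\,\omega_{b_k}(C\e^{-tr})}{1-\e^{-2t}},\qquad k\leq\infty .
\]
The right-hand side tends to $0$ if we let $k\to\infty$ and then $r\to\infty$.

By the two steps, $\sum_{n<0}|n|\,\|\wh v_k(n)\|_2^2$ converges to $\sum_{n<0}|n|\,\|\wh v(n)\|_2^2$, which is finite. Fatou's lemma for the sum over $n>0$ and \eqref{eq:approx} complete the proof.
\end{proof}

\section{An index formula for anisotropic operators}\label{sec:index}

\subsection{Preliminaries and setting}

Let $\calA_\kappa$ be the set of $F\in\calN$ for which there are $F_L,F_R\in\calM_\kappa$ such that
\[
 \sum_{x,y}\e^{\kappa(|x|+|y|)}\big\|e_x(F-F^\sharp)e_y\big\|<\infty,\qquad F^\sharp=P^\perp F_LP^\perp+PF_RP .
\]
Adding $\|F_L\|_\kappa+\|F_R\|_\kappa$ to this sum gives a complete norm for which multiplication is continuous. (To estimate $PaP^\perp bP$, use $x+y=|x-z|+|z-y|-2|z|$ for $z<0\leq x,y$.) The maps $F\mapsto F_\bullet$, $\bullet\in\{L,R\}$, are $*$-homomorphisms. We put $\calA=\bigcup_{\kappa>0}\calA_\kappa$.

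To connect with~\cite{B23}, let a bounded function $\varphi\colon\Z\to B$ act on $e_x\calH$ by left multiplication with $\varphi(x)$. This gives the representation of $C(\Z\cup\{\pm\infty\},B)\rtimes\Z$ used there. An element $F=\sum_nS^n\varphi_n$ belongs to $\calA$ if, for some $C,c>0$,
\[
 \|\varphi_n\|_\infty\leq C\e^{-c|n|},\qquad\|\varphi_n(\pm x)-\varphi_n(\pm\infty)\|\leq C\e^{-cx}\quad(x\geq0),
\]
and then $F_L$ and $F_R$ are its limits at $-\infty$ and $+\infty$.

The regularised trace $\rTr(F)=\Tr(F-F^\sharp)$ is continuous on $\calA_\kappa$. If $\tau(F_L)=\tau(F_R)=0$, then it is the absolutely convergent sum $\sum_x\Tr(e_xF)$.

For $|s|\leq\kappa/2$ we define $F^{(s)}=\e^{-s|X|}F\e^{s|X|}$ through its matrix entries. The map $F\mapsto F^{(s)}$ is multiplicative, the path $s\mapsto F^{(s)}$ is continuous in $\calA_{\kappa/2}$, and
\[
 (F^{(s)})^*=(F^*)^{(-s)},\qquad(F^{(s)})_L=\sigma_s(F_L),\qquad(F^{(s)})_R=\sigma_{-s}(F_R).
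\]

\begin{Definition}
Let $p_0,p_1\in\calA$ be projections and $F=p_1Fp_0\in\calA$. For $s$ near $0$ we put
\[
 k_F(s)=\dim\big(\Ker(F^{(s)})\cap\Ran(p_0^{(s)})\big).
\]
If $k_F$ is finite, the \emph{resonance dimension} of $F$ is $r_F=k_F(0+)-k_F(0)$.
\end{Definition}

Thus $k_F(s)$ measures the solutions of $p_0\psi=\psi$, $F\psi=0$ with $\e^{-s|X|}\psi\in\calH$. It is non-decreasing in $s$, since for $t>0$ the injective operator $\e^{-t|X|}$ maps the space for $s$ into the space for $s+t$. In the definition of $k_{F^*}$ the roles of $p_0$ and $p_1$ are exchanged, so $\Index(F)=k_F(0)-k_{F^*}(0)$.

\subsection{An inequality for columns}

\begin{Proposition}\label{prop:ineq}
Let $G$ be a column over $\calA_\kappa$ and $Q\in M_m(\calA_\kappa)$ a projection with $QG=G$. Suppose that $\tau(Q_\bullet)=1$ and $\Delta(G_\bullet)>0$ for $\bullet\in\{L,R\}$. Then $\Ker(G^*)\cap\Ran(Q)$ has finite dimension, and for $0<t\leq\kappa/2$,
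\[
 \dim\Ker(G^{(t)})-\dim\big(\Ker(G^*)\cap\Ran(Q)\big)\geq-\rTr(Q)+L_{G_L}'(0+)-L_{G_R}'(0-).
\]
\end{Proposition}
\begin{proof}
Factorise $G_R=v_Rh_R$ by Theorem~\ref{thm:szego} and $G_L=v_Lh_L$ by its reflection, so that $h_L^*\in H^\infty$. Proposition~\ref{prop:deg} and its reflection show that $[P,v_\bullet]$ is Hilbert--Schmidt and
\begin{equation}\label{eq:degs}
 \deg(v_R)\leq L_{G_R}'(0-),\qquad\deg(v_L)\geq L_{G_L}'(0+).
\end{equation}
The projections $v_\bullet v_\bullet^*\leq Q_\bullet$ both have trace $1$, so they are equal.

\emph{Step 1: a Breuer--Fredholm model.} Let $v=P^\perp v_LP^\perp+Pv_RP$. The operators
\begin{align*}
 \one-v^*v&=Pv_R^*P^\perp v_RP+P^\perp v_L^*Pv_LP^\perp,\\
 Q-vv^*&=(Q-Q^\sharp)+Pv_RP^\perp v_R^*P+P^\perp v_LPv_L^*P^\perp
\end{align*}
are trace class, and hence so is $Q^\perp vv^*Q^\perp=-Q^\perp(Q-vv^*)Q^\perp$. Thus $Qv\colon\calH\to\Ran(Q)$ is Breuer--Fredholm. By \eqref{eq:calderon} and \eqref{eq:deg},
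\begin{equation}\label{eq:model}
 \Index(Qv)=\Tr(\one-v^*v)-\Tr(Q-vv^*)=-\rTr(Q)+\deg(v_L)-\deg(v_R).
\end{equation}

\emph{Step 2: an enlarged domain.} Put $h=h_LP^\perp+h_RP$ and $V=\e^{-t|X|}$. The operator $h$ commutes with $P$ and has dense range. Let $\calW\subset\calH\oplus\calH$ be the closure of $\{(h\psi,V\psi):\psi\in\calH\}$, with coordinate maps $\pi_1,\pi_2\colon\calW\to\calH$. The projection onto $\calW$ is the increasing limit of $(h;V)(h^*h+V^2+\eta)^{-1}(h;V)^*$ as $\eta\downarrow0$. So $\Tr(\pi_2\pi_2^*)=N(h^*h,V^2)$ by \eqref{eq:N}. Since
\[
 h^*h=P^\perp G_L^*G_LP^\perp+PG_R^*G_RP,
\]
this number is finite by Proposition~\ref{prop:count} and its reflection. Hence $\pi_2$ is Hilbert--Schmidt and $\one_\calW-\pi_1^*\pi_1=\pi_2^*\pi_2$ is trace class. As $\pi_1$ has dense range, the polar decomposition shows that $\one-\pi_1\pi_1^*$ is trace class too. Therefore $\pi_1$ is Breuer--Fredholm and $\Index(\pi_1)\geq0$.

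We also note that $\pi_2$ is injective. Indeed, if $V\psi_j\to0$, then $\chi_Nh\psi_j=\chi_Nh\chi_N\psi_j\to0$ for every $N$, because $h_R$ and $h_L^*$ lie in $H^\infty$.

\emph{Step 3: extension of $G$.} By the definition of $\calA_\kappa$, we can write $G=G_LP^\perp+G_RP+EV$ with $E$ a column over $\calN$. Define
\[
 G_{\rm ext}=(v_LP^\perp+v_RP)\pi_1+E\pi_2 .
\]
Then $G_{\rm ext}(h\psi,V\psi)=G\psi$. So $G_{\rm ext}$ maps $\calW$ into $\Ran(Q)$, and its range has the same closure as that of $G$. The difference $G_{\rm ext}-Qv\pi_1$ is Hilbert--Schmidt. Thus $G_{\rm ext}$ is Breuer--Fredholm and
\[
 \dim\Ker(G_{\rm ext})-\dim\big(\Ker(G^*)\cap\Ran(Q)\big)=\Index(Qv)+\Index(\pi_1)\geq\Index(Qv).
\]
If $w=\lim_j(h\psi_j,V\psi_j)$ lies in $\Ker(G_{\rm ext})$, then $G^{(t)}\pi_2w=\lim_jVG\psi_j=0$. Hence $\pi_2$ maps $\Ker(G_{\rm ext})$ injectively into $\Ker(G^{(t)})$. The result follows from \eqref{eq:degs} and \eqref{eq:model}.
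\end{proof}

\subsection{The index formula}

\begin{Theorem}\label{thm:main}
Let $p_0,p_1\in\calA$ be projections and $F=p_1Fp_0\in\calA$. Suppose that $F_L$ and $F_R$ are of determinant class with respect to the limits of $p_0$ and $p_1$. Then $k_F$ and $k_{F^*}$ are finite near $0$, and
\begin{align}
 \Index(F)+r_F&=\rTr(p_0-p_1)+\Wind^+(F_L)-\Wind^-(F_R),\label{eq:main1}\\
 \Index(F)-r_{F^*}&=\rTr(p_0-p_1)+\Wind^-(F_L)-\Wind^+(F_R).\label{eq:main2}
\end{align}
Furthermore, the vectors $\psi$ with $\e^{s|X|}\psi\in\calH$ for some $s>0$ are dense in $\Ker(F)\cap\Ran(p_0)$ and in $\Ker(F^*)\cap\Ran(p_1)$.
\end{Theorem}
\begin{proof}
We apply Proposition~\ref{prop:ineq} to weighted versions of $F$ and $F^*$. The resulting inequalities will force each other to be equalities. Denote the right-hand sides of \eqref{eq:main1} and \eqref{eq:main2} by $\beta^+$ and $\beta^-$. Choose $\kappa$ with $F,p_0,p_1\in\calA_\kappa$ and put
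\[
 G=(F;p_0^\perp),\qquad Q=p_1\oplus p_0^\perp .
\]
Then $QG=G$, $\tau(Q_\bullet)=1$, $-\rTr(Q)=\rTr(p_0-p_1)$ and $\dim\Ker(G^{(s)})=k_F(s)$. By Lemmas~\ref{lem:convex} and~\ref{lem:compare}, $L_{G_\bullet}$ is finite and convex with $L_{G_\bullet}'(0\pm)=\Wind^\pm(F_\bullet)$.

The range projection of the idempotent $Q^{(s)}$ is $Q_s=Q^{(s)}(\one+Q^{(s)}-Q^{(-s)})^{-1}$. For small $s$, a Neumann series shows that $Q_s$ lies in $M_2(\calA_{\kappa/2})$ and is continuous in $s$. Its limits are the range projections of the limits of $Q^{(s)}$, so they have trace $1$.

Next we identify the cokernel of $G^{(s)}$. The operator $(Q^{(s)})^*=Q^{(-s)}$ maps $\Ran(Q_s)$ bijectively onto $\Ran(Q^{(-s)})$, and $(G^{(s)})^*Q^{(-s)}=(G^{(s)})^*$. So it maps $\Ker((G^{(s)})^*)\cap\Ran(Q_s)$ bijectively onto
\[
 \big\{(\xi,\zeta)\in\Ran(p_1^{(-s)})\oplus\Ker(p_0^{(-s)}):(F^*)^{(-s)}\xi+\zeta=0\big\}.
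\]
Here $(F^*)^{(-s)}\xi\in\Ran(p_0^{(-s)})$, so both summands in the equation vanish. This space therefore has dimension $k_{F^*}(-s)$.

Now apply Proposition~\ref{prop:ineq} to $G^{(s)}$ and $Q_s$ and let $t\downarrow0$. For all small $s$ we obtain $k_{F^*}(-s)<\infty$ and
\[
 k_F(s+)-k_{F^*}(-s)\geq-\rTr(Q_s)+L_{G_L}'(s+)-L_{G_R}'\big((-s)-\big).
\]
By symmetry, $k_F$ is finite near $0$ as well. We take first $s=0$ and then the limit $s\uparrow0$. By convexity, the two derivatives tend to $L_{G_L}'(0-)$ and $L_{G_R}'(0+)$ in this limit. Hence
\begin{equation}\label{eq:AB}
 k_F(0+)-k_{F^*}(0)\geq\beta^+,\qquad k_F(0-)-k_{F^*}(0+)\geq\beta^- .
\end{equation}
By \eqref{eq:adjoint}, replacing $F$ with $F^*$ replaces $\beta^\pm$ with $-\beta^\mp$. So we also have
\begin{equation}\label{eq:AB*}
 k_{F^*}(0-)-k_F(0+)\geq-\beta^+,\qquad k_{F^*}(0+)-k_F(0)\geq-\beta^- .
\end{equation}
The sum of the first inequalities in \eqref{eq:AB} and \eqref{eq:AB*} is $k_{F^*}(0-)\geq k_{F^*}(0)$, and the sum of the second ones is $k_F(0-)\geq k_F(0)$. As both functions are non-decreasing, all four inequalities are equalities. This proves \eqref{eq:main1} and \eqref{eq:main2}.

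Finally, the vectors in $\Ker(F)\cap\Ran(p_0)$ with $\e^{s|X|}\psi\in\calH$ span a closed subspace of dimension $k_F(-s)$. We have shown that this increases to $k_F(0)<\infty$ as $s\downarrow0$, and the same holds for $F^*$.
\end{proof}

\begin{Corollary}\label{cor:nojump}
In the setting of Theorem~\ref{thm:main}, $r_F+r_{F^*}=\Jump(F_L)+\Jump(F_R)$. If $\Lambda_{F_L}$ and $\Lambda_{F_R}$ are differentiable at $0$, then
\[
 \Index(F)=\rTr(p_0-p_1)+\Wind(F_L)-\Wind(F_R).
\]
\end{Corollary}

\begin{Remarks}\label{rem:main}
In these remarks $p_0=p_1=\one$.
\begin{itemize}
\item[(1)] We recover~\cite[Theorem~5.5]{B23}, up to the normalisation and sign of the winding number. (Our sign is fixed by $\Index(P^\perp+SP)=-1$.) Indeed, let $F\in C(\Z\cup\{\pm\infty\},B)\rtimes\Z$ have invertible limits in the domain of $\delta$. Approximate $F$ in norm by elements of $\calA$ whose limits are Fej\'er means of $F_L$ and $F_R$. The indices are eventually equal to $\Index(F)$, and by Lemma~\ref{lem:usual} the winding numbers converge to $\tau(F_\bullet^{-1}\delta(F_\bullet))$.
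\item[(2)] Half-space problems correspond to $F_L=\one$. If $a=F_R$ has a pseudogap of any order $\gamma>1$, then $a^{-1}\in L^1(\calM)$ and we obtain $\Index(F)=-\tau(a^{-1}\delta(a))$. This should be compared with the condition $\gamma>3/2$ in~\cite{SBS}.
\item[(3)] Let $a\in H^\infty\cap\calM_\kappa$ with $\Delta(a)>0$. Each $\sigma_s(a)$ is injective, so $F=P^\perp+aP$ has $k_F=0$. Then \eqref{eq:main1} becomes a noncommutative Jensen formula,
\begin{equation}\label{eq:jensen}
 \dim\big(P\calH\ominus\overline{aP\calH}\big)=\Wind^-(a).
\end{equation}
\item[(4)] The resonance terms cannot be absorbed into the winding numbers. For $B=\C$, the operators $F=\one-SP$ and $e_0^\perp F$ have the same limits, but their indices are $0$ and $-1$.
\end{itemize}
\end{Remarks}

\section{Chiral unitaries and split-step quantum walks}\label{sec:chiral}

\subsection{The symmetry indices}

Let $u=\gamma_0\gamma_1$ with self-adjoint unitaries $\gamma_j=2p_j-\one\in\calN$, and let $\lambda\in\{1,-1\}$. The space $\Ker(u-\lambda)$ is invariant under $\gamma_0$. If it has finite dimension, we define
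\[
 \si_\lambda(u)=\Tr\big(\gamma_0|_{\Ker(u-\lambda)}\big).
\]
For $B=\C$ these are the indices of~\cite{Cedzich18}. If $u$ is of Fredholm type on $\ell^2(\Z,B)$, then $\si_{-1}(u)$ is the numerical index $\tau_*([\calC(u)])$ of the Cayley transform studied in~\cite{B23}. Indeed, the trace of a class in $KK(\C,B)$ is the Breuer index of the induced Hilbert space operator~\cite{KNR}, whose kernel here is $\Ker(u+\one)$ graded by $\gamma_0$.

For $\gamma_0,\gamma_1\in\calA$, we define the even and odd resonance dimensions $r_+$ and $r_-$ of $u$ at $\lambda$ by
\[
 r_\pm=k_\pm(0+)-k_\pm(0),\qquad k_\pm(s)=\dim\big(\Ker(u^{(s)}-\lambda)\cap\Ker(\gamma_0^{(s)}\mp\one)\big).
\]

\begin{Theorem}\label{thm:chiral}
Let $u=\gamma_0\gamma_1$ be a chiral unitary with $\gamma_0,\gamma_1\in\calA$. Let $\lambda\in\{1,-1\}$ and suppose that $\Delta(u_L-\lambda)>0$ and $\Delta(u_R-\lambda)>0$. Then $\Ker(u-\lambda)$ has finite dimension and exponentially decaying vectors are dense in it. With $F=\frac14(\one-\lambda\gamma_1)(\one+\gamma_0)$,
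\begin{align*}
 \si_\lambda(u)+\frac{r_+-r_-}2&=\frac12\sum_{x\in\Z}\Tr\big(e_x(\gamma_0+\lambda\gamma_1)\big)+\Wind(F_L)-\Wind(F_R),\\
 r_++r_-&=\Jump(F_L)+\Jump(F_R).
\end{align*}
\end{Theorem}
\begin{proof}
Replacing $\gamma_1$ by $-\gamma_1$ if necessary, we may take $\lambda=-1$, so $F=p_1p_0$. The self-adjoint operator $D=p_0+p_1-\one=\frac12\gamma_0(\one+u)$ satisfies
\begin{equation}\label{eq:D}
 F=Dp_0=p_1D,\qquad F^*F=p_0D^2,\qquad FF^*=p_1D^2,\qquad[D^2,p_j]=0 .
\end{equation}
By assumption $\Delta(D_\bullet)>0$. So the sign of $D_\bullet$ is a unitary that intertwines $p_{0,\bullet}$ and $p_{1,\bullet}$, and these projections have the same trace. As $\|D\|\leq1$,
\[
 2\Lambda_{F_\bullet}(0)=\tau(p_{0,\bullet}\log D_\bullet^2)\geq\tau(\log D_\bullet^2)>-\infty .
\]
Hence $F_L$ and $F_R$ are of determinant class, and $\rTr(p_0-p_1)=\frac12\sum_x\Tr(e_x(\gamma_0-\gamma_1))$.

The equation $u^{(s)}\psi=-\psi$ is equivalent to $\gamma_1^{(s)}\psi=-\gamma_0^{(s)}\psi$. This gives $k_+=k_F$ and $k_-=k_{F^*}$. The result follows from Theorem~\ref{thm:main} on taking the mean and the difference of \eqref{eq:main1} and \eqref{eq:main2}.
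\end{proof}

\begin{Remark}
Nothing is assumed at the point $-\lambda$, and $\gamma_0$ need not act locally. The sum over $x$ is needed even in the Fredholm case. For $\gamma_0=\one$ and $\gamma_1=\one-2e_0$, all limits are trivial while $\si_{-1}(u)=1$. So a single symmetry index is not determined by the limits alone. The discussion after~\cite[Theorem~5.5]{B23} has to be amended accordingly, as the operator considered there maps $\Ran(p_0)$ to $\Ran(p_0^\perp)$ and its limits are not unitary.
\end{Remark}

\subsection{The Fredholm case}

When there is a gap at $\lambda$, the winding numbers are explicit. No rate of convergence is then needed, as a trace computation in the style of Callias~\cite{Callias} shows.

\begin{Proposition}
Let $\gamma_j=\sum_nS^n\varphi_{j,n}$ be self-adjoint unitaries with $\varphi_{j,n}\in C(\Z\cup\{\pm\infty\},B)$ and $\sum_n|n|\,\|\varphi_{j,n}\|_\infty<\infty$, and let $u=\gamma_0\gamma_1$. If $u_L-\lambda$ and $u_R-\lambda$ are invertible, then
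\[
 \si_\lambda(u)=\frac12\lim_{N\to\infty}\Tr\big(\chi_N(\gamma_0+\lambda\gamma_1)\big)+w_L-w_R,\qquad
 w_\bullet=\frac12\tau\big((\one-\lambda u_\bullet^*)^{-1}\delta(\gamma_{0,\bullet}-\lambda\gamma_{1,\bullet})\big).
\]
\end{Proposition}
\begin{proof}
Take $\lambda=-1$ and $F$, $D$ as in \eqref{eq:D}. Choose $c>0$ with $D_\bullet^2\geq2c$, and put
\[
 Y=\max(D^2,c)^{-1}F^*,\qquad K=\one-D^2\max(D^2,c)^{-1}.
\]
Then $YF=p_0-p_0K$ and $FY=p_1-p_1K$. A continuous function of $D^2$ that vanishes on $[2c,\infty)$ has zero limits and is thus compact. Hence the spectral projection of $D^2$ for $[0,c]$ has finite trace, and $K$ is trace class. By the polar decomposition of $F$,
\[
 \si_{-1}(u)=\Tr(p_0K-p_1K)=\lim_{N\to\infty}\Big(\Tr\big(\chi_N(p_0-p_1)\big)+\Tr\big([P_{-N}-P_{N+1},F]Y\big)\Big).
\]
The $n$-th diagonal of $F$ contributes $|n|$ terms to $\Tr([P_x,F]Y)$. By dominated convergence, this trace tends to $\tau(\delta(F_\bullet)Y_\bullet)$ as $x\to\pm\infty$. At either limit we have $Y=p_0D^{-1}$ and $\tau(D^{-1}\delta(D))=\frac12\tau(\delta(\log D^2))=0$. So
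\[
 \tau(\delta(F)Y)=\tau\big(p_0D^{-1}\delta(D)\big)=\tfrac12\tau\big(\gamma_0D^{-1}\delta(D)\big).
\]
It remains to use $\gamma_0D^{-1}=2(\one+u^*)^{-1}$ and $2D=\gamma_0+\gamma_1$.
\end{proof}

\subsection{Split-step quantum walks}

Let $c_j,d_j\colon\Z\to B$, $j\in\{0,1\}$, converge exponentially fast at $\pm\infty$ and satisfy $c_j^*c_j+d_j^*d_j=\one$. The isometries $y_0=(c_0;Sd_0)$ and $y_1=(c_1;d_1)$ define a split-step walk with $B$-valued coins on $\calH^2$,
\begin{equation}\label{eq:splitstep}
 u=(2y_0y_0^*-\one)(2y_1y_1^*-\one).
\end{equation}
The operator $y_j^{(s)}$ maps $\calH$ bijectively onto $\Ran(p_j^{(s)})$. So at $\lambda=-1$ we have $k_+=k_F$ and $k_-=k_{F^*}$ for
\[
 F=y_1^*y_0=c_1^*c_0+d_1^*Sd_0\colon\ \calH\to\calH .
\]
The limits of $F$ are $b+Sb'$, where $b=c_1^*c_0$ and $b'=\alpha^{-1}(d_1^*)d_0$ are evaluated at $\pm\infty$.

\begin{Lemma}\label{lem:splitstep}
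Let $a=b+Sb'$ with $b,b'\in M$. Then $\Delta(a)\geq\max(\Delta(b),\Delta(b'))$.
\begin{itemize}
\item[$(i)$] If $\Delta(b')>\Delta(b)$, then $\Wind^-(a)>0$.
\item[$(ii)$] If $b$ is invertible and $\nu$ is the Brown measure of $b^{-1}Sb'$, then $\Wind^-(a)=\nu\{|z|>1\}$ and $\Wind^+(a)=\nu\{|z|\geq1\}$.
\end{itemize}
\end{Lemma}
\begin{proof}
The first claim is Jensen's inequality for $a$ and $a^*S$. In part (i), upper semicontinuity gives $\limsup_{s\to-\infty}L_a(s)\leq\log\Delta(b)<L_a(0)$, and $L_a$ is convex on $\R$. In part (ii), the automorphisms $\sigma_{\mathrm is}$ show that $\nu$ is rotation invariant. By the defining property of $\nu$~\cite{Brown},
\[
 L_a(s)-\log\Delta(b)=\int\log|1+\e^sz|\,\mathrm d\nu(z)=\int\max(0,s+\log|z|)\,\mathrm d\nu(z).\qedhere
\]
\end{proof}

Combining part (i) with \eqref{eq:main1} gives a criterion for interface states that involves no spectral information about the walk at $+\infty$.

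\begin{Corollary}
Suppose that $d_0=0$ and $c_1^*c_0$ is invertible at $-\infty$, and that $\Delta(d_0)\Delta(d_1)>\Delta(c_0)\Delta(c_1)$ at $+\infty$. Then the walk \eqref{eq:splitstep} satisfies $\dim\Ker(u+\one)\geq\Wind^-(F_R)>0$.
\end{Corollary}

\begin{Example}
The same argument applies to Hamiltonians. Let $\Z^2$ act on a compact space $\Omega$ with an invariant probability measure of full support. Take $B=C(\Omega)\rtimes\Z$, with shift $S_2$ along the boundary. For $t_0,t_1,t_2\in C(\Omega)$, the element $a=t_0+S_2t_2+St_1$ is the chiral block of a honeycomb lattice with bond disorder. By \eqref{eq:jensen}, the density of zero modes on a zigzag edge is exactly $\Wind^-(a)$ as soon as $\log|t_1|$ is integrable. Since $\Delta(t_0+S_2t_2)\leq\|t_0+S_2t_2\|_2$, this density is positive if
\[
 \mathbb E\big(\log|t_1|^2\big)>\log\mathbb E\big(|t_0|^2+|t_2|^2\big).
\]
The condition holds for weak disorder around $t_0=t_2=1$ and $\sqrt2<t_1<2$, where the clean model is a gapless semimetal.
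\end{Example}

\section{Optimality of the hypotheses}\label{sec:sharp}

Theorem~\ref{thm:main} assumes exponential convergence, exponential decay of the hopping terms and non-zero determinants. We first consider the two rates.

\begin{Proposition}
Let $\eps_n\downarrow0$ be any positive sequence with $\liminf_nn^{-1}\log(1/\eps_n)=0$.
\begin{itemize}
\item[$(i)$] There is a walk of the form \eqref{eq:splitstep} whose coins converge at the rate $\eps_{|x|}$, such that $F_L$ and $F_R$ are of determinant class and \eqref{eq:main1} and \eqref{eq:main2} both fail.
\item[$(ii)$] There are $B$ and $a\in(B\rtimes\Z)\cap H^\infty$ with $\|\wh a(n)\|\leq\eps_n$ for $n\geq1$ and $\Delta(a)>0$, such that $F=P^\perp+aP$ has $\dim\Ker(F^*)=\infty$.
\end{itemize}
\end{Proposition}
\begin{proof}
We can choose $n_1<n_2<\cdots$ with $\eps_{n_1}<1$ so that $\sum_kn_k^{-1}(1+\log(1/\eps_{n_k}))$ is as small as we like.

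For part (i), let $\nu$ be the probability measure that gives mass $1/n_k$ to $\eps_{n_k}$ for each $k$ and the remaining mass to $\pi/3$. We may assume that $\int\log\tan\vartheta\,\mathrm d\nu(\vartheta)>0$. Note that $\sum_{x\geq1}\nu([0,\eps_x])\geq\sum_kn_k/n_k=\infty$. Let $B=C\big((\operatorname{supp}\nu)^\Z\big)$ with the product measure, the coordinate functions $\vartheta_x$ and the shift $\alpha$ with $\alpha^{-x}(\vartheta_0)=\vartheta_x$. Take
\[
 c_1=d_1=2^{-1/2},\qquad(c_0,d_0)=(\cos\phi,\sin\phi),\qquad
 \phi(x)=\begin{cases}\max(\vartheta_0-\eps_x,0),&x\geq1,\\0,&x\leq0.\end{cases}
\]
Then $F_L=2^{-1/2}$, and $\Wind^-(F_R)>0$ by Lemma~\ref{lem:splitstep}. So the right-hand sides of \eqref{eq:main1} and \eqref{eq:main2} are negative.

On the other hand, $F$ is a direct integral of operators on $\ell^2(\Z)$. With $\phi_x=\alpha^{-x}(\phi(x))\in[0,\pi/3]$, the equations $F\psi=0$ and $F^*\xi=0$ read
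\[
 \cos(\phi_x)\psi(x)=-\sin(\phi_{x-1})\psi(x-1),\qquad\cos(\phi_x)\xi(x)=-\sin(\phi_x)\xi(x+1).
\]
The first forces $\psi=0$, as $\phi_x=0$ for $x\leq0$. By the Borel--Cantelli lemma, almost surely $\phi_x=0$ for arbitrarily large $x$, and then the second forces $\xi=0$. Hence $k_F=k_{F^*}=0$ and both left-hand sides vanish.

For part (ii), let $B=C(\N\cup\{\infty\})$ and $\alpha=\mathrm{id}$. Let $\tau$ give mass $1/n_k$ to each $k\geq1$ and the remaining mass to $0$. Then $a=1_{\{0\}}+\sum_k\eps_{n_k}S^{n_k}1_{\{k\}}$ has $\log\Delta(a)=\sum_kn_k^{-1}\log\eps_{n_k}>-\infty$, while $\dim\Ker(F^*)=\sum_kn_k/n_k=\infty$.
\end{proof}

Lastly, the determinant condition is necessary for each individual bulk operator. Together with Theorem~\ref{thm:main}, the next result shows that $\Delta(a)>0$ if and only if every $F\in\calA$ with limits $\one$ and $a$ has a kernel of finite dimension. Recall that elements of $\calA$ may have matrix entries in $M$.

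\begin{Proposition}
If $a\in\calM_\kappa$ and $\Delta(a)=0$, then there is $F\in\calA$ with $F_L=\one$, $F_R=a$ and $\dim\Ker(F)=\infty$.
\end{Proposition}
\begin{proof}
Fix $0<s<\kappa$ and put $b=\sigma_s(a)$, so $\Delta(b)=0$ by Lemma~\ref{lem:convex}. Let $T=Pb^*bP$ and $V=\e^{-2sX}P$, and let $\calK\subset P\calH$ be the spectral subspace of $T-V^2$ for $(-\infty,0]$. We claim that $\dim\calK=\infty$.

Suppose not. We use the notation of the proof of Proposition~\ref{prop:count} for $b$, with $\eps=1$ and $t=2s$. Equations \eqref{eq:schur} and \eqref{eq:variational} did not require a non-zero determinant. Let $n(r)$ be the trace of the spectral projection of $Z_0=V(T+\eta)^{-1}V$ for $(r,\infty)$. The form $T+\eta-V^2$ is negative on a subspace of dimension $n(1)$, so $n(1)\leq\dim\calK$. The operator $Z_0-\theta\rho(Z_0)=xx^*$ has support of trace at most $1$, so $n(\theta r)\leq n(r)+1$. Thus $n(\theta^j)\leq\dim\calK+j$ for $j\geq0$. Since
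\[
 \log(1+r)-\log(1+\theta r)\leq\min\big(r,\log(1/\theta)\big),
\]
the left-hand side of \eqref{eq:schur} is bounded uniformly in $\eta$. But \eqref{eq:variational} gives $\Sigma\geq\Phi(g)^*\Phi(g)$. So the right-hand side is at least $-\tau(\log(b^*b+\eta))$, which tends to $\infty$ as $\eta\downarrow0$. This proves the claim.

For $\psi\in\calK$ we have $\|Pb\psi\|\leq\|V\psi\|$. Hence there is a contraction $C\in P\calN P$ with $CV\psi=Pb\psi$ on $\calK$. The operator
\[
 F=P^\perp+PaP-\e^{-s|X|}C\e^{-s|X|}
\]
belongs to $\calA$, and $F\e^{-s|X|}\psi=\e^{-s|X|}(Pb\psi-CV\psi)=0$ for all $\psi\in\calK$.
\end{proof}

\end{document}
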